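# Chiral bosonization as a duality: the possible duals and the least number of gauge fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend bosonization by gauging anomalous phase symmetries to any number of left- and right-moving Weyl fermions on a closed spin surface of any genus. The dual theory then depends on the symmetry that is gauged. We determine which theories of compact chiral bosons occur as duals, and we find for each one the exact minimal number of U(1) gauge fields needed to reach it. If its group of superselection sectors needs $\ell$ generators, this number lies between $\ell/2$ and $\ell/2+2$.

&nbsp;

The equivalence of fermions and bosons in two dimensions [1] was derived as a duality transformation by Burgess and Quevedo [2]. One gauges a phase symmetry and lets a Lagrange multiplier remove the field strength. Garousi [3] showed that the gauged symmetry may be anomalous. He treated one Dirac fermion and one Weyl fermion on the plane, and found the same scalar theory for every ratio $q$ of the left and right charges. He suggested that there might be models in which different choices give different duals.

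On a closed surface a compact multiplier leaves a finite sum over holonomies [4], so this becomes a question about orbifolds of free fermions. Several parts of it are understood. For one boson, the changes of radius produced by flat gaugings are described in [5]. The anomaly-free finite symmetries of two Weyl fermions of equal chirality are classified in [6], and the finite groups behind the self-dualities of $n$ such fermions are computed in [7]. When all fields have one chirality, the relevant mathematics is Kneser's theory of neighbours, in which every positive unimodular lattice is a cyclic neighbour of $\mathbb Z^n$ [8, 9]. For general rational theories, the existence of a chain of gaugings is tied to Witt equivalence in [10]. To our knowledge, the number of gauge fields needed when both chiralities are present has not been determined.

In this letter we determine it for all numbers of left- and right-movers, with no restriction on the anomalies. We first evaluate the duality transformation exactly at every genus and apply it to the Dirac fermion. We then derive matching lower and upper bounds on the number of gauge fields, which give the main result, eq. (14). Finally we evaluate this number and apply it to examples and to purely chiral fermions.

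&nbsp;

We begin with the theories to be compared. Let $V=V_L\oplus V_R=\mathbb R^{n_L}\oplus\mathbb R^{n_R}$, with the product $x\cdot y=x_Ly_L-x_Ry_R$. A lattice $\Gamma\subset V$ is unimodular if it equals its dual $\Gamma^*$. It is even if every $x\cdot x$ is even, and odd otherwise. A unimodular lattice defines a theory of compact chiral bosons, with vertex operators of weights $(x_L^2/2,\,x_R^2/2)$ for $x\in\Gamma$ [11]. Up to a decoupled sector, this theory has a local action of the kind found in [3] (see [12]). Lattices related by $O(n_L)\times O(n_R)$ describe the same theory, and we call them equivalent.

Let $\Sigma$ be a closed spin surface of genus $g$ with period matrix $\Omega$. Couple the currents to an external $V$-valued one-form $a$. Split $a$ into a harmonic part, with periods $(\alpha,\beta)\in V^g\times V^g$, and a remainder $a_\perp$.¹ We choose the cycles so that the spin structure has characteristic $(\delta/2,\delta/2)$, where $\delta=0$ in the even case and $\delta=(1,0,\dots,0)$ in the odd case. Pick $w\in\Gamma$ with $w\cdot x\equiv x\cdot x \pmod 2$ for all $x\in\Gamma$, and put $W=(\delta_1w,\dots,\delta_gw)$. The generating functional is

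$$
Z_\Gamma[a]=\mathcal N[a_\perp]\sum_{\xi\in\Gamma^g+W/2}e^{i\pi\xi\cdot W}F_\xi(\alpha,\beta),\tag{1}
$$

where

$$
F_\xi=\exp\big[i\pi(\xi+\alpha)\Omega(\xi+\alpha)+2\pi i\,\xi\cdot\beta+i\pi\,\alpha\cdot\beta\big].\tag{2}
$$

The factor $\mathcal N$ contains the oscillator determinants and the Gaussian that generates the current correlators. It does not depend on $\Gamma$. By the higher genus bosonization theorem [13], the generating functional of $n_L$ left-moving and $n_R$ right-moving free Weyl fermions is eq. (1) with

$$
\Gamma=\Gamma_0\equiv\mathbb Z^{n_L}\oplus\mathbb Z^{n_R}.
$$

For a one-form $\lambda$ define

$$
T_\lambda Z[a]=e^{i\pi\omega(\lambda,a)}Z[a+\lambda],\qquad\text{so that}\qquad T_\lambda T_\mu=e^{i\pi\omega(\mu,\lambda)}T_{\lambda+\mu},\tag{3}
$$

where $\omega$ is the intersection form. We use the regularization in which the anomaly is a pure phase. The anomalous Ward identity then reads $T_{d\chi}Z_\Gamma=Z_\Gamma$. For harmonic $\lambda=(x,y)$, eq. (2) gives

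$$
T_{(x,0)}F_\xi=F_{\xi+x},\qquad T_{(0,y)}F_\xi=e^{2\pi i\xi\cdot y}F_\xi .\tag{4}
$$

For $x,y\in\Gamma^g$ put $\sigma(x,y)=(-1)^{\sum_i[\delta_i(x_i\cdot x_i+y_i\cdot y_i)+x_i\cdot y_i]}$. Then

$$
\sigma(x,y)\,T_{(x,y)}=\big[e^{i\pi x\cdot W}T_{(x,0)}\big]\big[e^{-i\pi y\cdot W}T_{(0,y)}\big].\tag{5}
$$

By eqs. (3) and (4), these operators form a representation of $H^1(\Sigma,\Gamma)$ and leave $Z_\Gamma$ fixed. For the lattice $\mathbb Z$, the sign $\sigma$ is the quadratic form $s(c)$ of the spin structure.

Now gauge $r$ phase symmetries of the fermions, with charge vectors $v_1,\dots,v_r\in\Gamma_0$. The anomaly matrix $v_j\cdot v_k$ is arbitrary. We introduce U(1) gauge fields $A^j$ and multipliers $\phi_j\in\mathbb R/\mathbb Z$ with positive integer levels $m_j$, and define²

$$
Z'[a]=\int DA\,D\phi\;\varepsilon[A]\,\exp\Big[2\pi i\sum_jm_j\int d\phi_j\wedge A^j\Big]\,T_{\sum_j v_jA^j}\,Z_{\Gamma_0}[a].\tag{6}
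$$

Here $\varepsilon$ is a topological weight. The single-valued part of $\phi_j$ makes $A^j$ flat, and its windings force $c^j=m_jA^j$ to have integer periods. On flat fields the single-valued gauge transformations act trivially, whatever the anomaly. Therefore

$$
Z'=\sum_{c^j \bmod m_j}\varepsilon(c)\,T_{\lambda(c)}Z_{\Gamma_0},\qquad \lambda(c)=\sum_j c^j\,v_j/m_j .\tag{7}
$$

The anomaly survives only in the large gauge transformations, and $\varepsilon$ must make the summand periodic. We call eq. (6) a duality with $r$ gauge fields. It is an orbifold by shifts, and such orbifolds are again lattice theories when the group acts faithfully [11]. We ask which lattices arise.

Write $\ell(G)$ for the least number of generators of a finite abelian group $G$. It does not increase on passing to subgroups or quotients. It equals the maximum over primes $p$ of $\ell_p(G)=\dim G/pG$.

Suppose first that $\Gamma$ is unimodular and that $M=\Gamma\cap\Gamma_0$ has finite index in $\Gamma_0$. Since $M^*=\Gamma+\Gamma_0$, the groups $G=\Gamma_0/M$ and $\Gamma/M$ are dual to each other, and hence isomorphic. Let $r=\ell(G)$. Choose $\lambda_1,\dots,\lambda_r\in\Gamma$ whose classes generate the factors of a decomposition $\Gamma/M=\bigoplus_j\mathbb Z/m_j$. We take $v_j=m_j\lambda_j\in M$ and

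$$
\varepsilon(c)=\sigma\Big(\sum_jc^j\lambda_j\Big)=\prod_j s(c^j)^{\lambda_j\cdot\lambda_j}\prod_{j<k}\exp\Big[i\pi\,\lambda_j\cdot\lambda_k\int c^j\wedge c^k\Big].\tag{8}
$$

The second product is an ordinary local term. A factor $s(c^j)$ is obtained by halving the coupling of $\phi_j$ and giving its windings the usual weight $s(d\phi_j)$ of bosonization. Indeed, $\int D\phi\,s(d\phi)\,e^{i\pi\int d\phi\wedge c}$ is supported on closed $c$ with integer periods. There it is proportional to $\sum_{b\bmod 2}s(b)(-1)^{\int b\wedge c}=\pm2^gs(c)$.

With this choice the summand of eq. (7) is $\sigma(\lambda)T_\lambda Z_{\Gamma_0}$. It is periodic, because the operators (5) with $x,y\in M^g$ fix $Z_{\Gamma_0}$. The sum runs over $x,y\in\Gamma^g/M^g$.

We perform the sum using eq. (5), writing $w_0$ and $W_0$ for the vectors that belong to $\Gamma_0$. The sum over $y$ gives a factor $|G|^g$ and retains only those $\xi$ that lie in

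$$
P=(\Gamma_0^g+W_0/2)\cap(\Gamma^g+W/2).
$$

For $z\in M$ we have $z\cdot w_0\equiv z\cdot z\equiv z\cdot w\pmod 2$. Hence $(w_0-w)/2\in M^*=\Gamma+\Gamma_0$, so $P$ is nonempty and is a coset of $M^g$. The same congruence shows that $\zeta=e^{i\pi\xi\cdot(W_0-W)}$ is constant on $P$. The sum over $x$ then translates $P$ through all of $\Gamma^g+W/2$, with the coefficient $\zeta\,e^{i\pi\xi\cdot W}$. We obtain

$$
Z'[a]=\zeta\,|G|^g\,Z_\Gamma[a].\tag{9}
$$

This holds at every genus and for every $a$. The constant phase $\zeta$ equals $1$ for even spin structures.

Conversely, suppose that some duality with $r$ gauge fields, with any weight $\varepsilon$, gives a nonzero multiple of $Z_\Gamma$. Let $M'$ be the set of $y\in\Gamma_0$ with $y\cdot v_j\in m_j\mathbb Z$ for all $j$. Take $g=1$ and $\delta=0$. For $y\in M'$, the operator $T_{(0,y)}$ fixes $Z_{\Gamma_0}$ and commutes with every $T_{\lambda(c)}$. It therefore fixes $Z_\Gamma$. The $F_\xi$ are independent functions of $\beta$, so eq. (4) gives $\xi\cdot y\in\mathbb Z$ for all $\xi\in\Gamma$. Thus $M'\subset\Gamma$. Since $\Gamma_0/M'$ embeds in $\bigoplus_j\mathbb Z/m_j$, the group $\Gamma_0/(\Gamma_0\cap\Gamma)$ is finite and has at most $r$ generators.

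We may rotate $\Gamma_0$ instead of $\Gamma$. The least number of gauge fields that produces the theory $\Gamma$ is therefore

$$
r(\Gamma)=\min_{X,Y}\ \ell\big(U/(U\cap\Gamma)\big),\qquad U=X\oplus Y.\tag{10}
$$

Here $X\subset V_L$ and $Y\subset V_R$ run over the full lattices with orthonormal bases for which the quotient is finite. The theory is a dual exactly when such a pair exists.

&nbsp;

We start with the Dirac fermion, $n_L=n_R=1$. Let $v$ be a primitive integer vector proportional to $(q,-1)$, so that the left and right charges are in the ratio $q$, as in [3]. Suppose that the anomaly $k=v\cdot v$ is nonzero. Consider the reflection

$$
R_vz=z-2(z\cdot v)\,v/k
$$

and the lattice $\Gamma=R_v\Gamma_0$. The group $(\Gamma+\Gamma_0)/\Gamma_0$ is cyclic and is generated by $2v/k$. Choose $z\in\Gamma_0$ with $z\cdot v=1$ and take $\lambda_1=R_vz$. The summand of eq. (7) becomes

$$
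T_{-2cv/k}\,\sigma(cz)\,T_{cz}Z_{\Gamma_0}=T_{-2cv/k}Z_{\Gamma_0}.
$$

So $\Gamma$ results from an unweighted sum over holonomies of the anomalous U(1). In the coordinates $x_L\pm x_R$ one finds

$$
\Gamma=\Gamma_t\equiv\{x:\ x_L+x_R=tu,\ \ x_L-x_R=u'/t,\ \ u,u'\in\mathbb Z,\ u\equiv u' \bmod 2\},\qquad t=\Big|\frac{1-q}{1+q}\Big| .\tag{11}
$$

This is the massless Thirring model whose lightest fermion has dimension $(t^2+t^{-2})/4$. The dual thus depends on $q$, and every positive rational $t$ occurs. If instead $k=0$, the inclusion $\Gamma\subset M'^*\subset\Gamma_0+\mathbb Rv$ forces $t$ or $1/t$ to be an integer. On the plane there are no harmonic forms and only $\mathcal N$ remains in eq. (1). This explains why a single dual was seen in [3]. These one-boson results agree with the gaugings of [5].

&nbsp;

We now evaluate eq. (10) in general.³ Put $\Gamma_L=\Gamma\cap V_L$ and $\Gamma_R=\Gamma\cap V_R$, and use the positive product on each of $V_L$ and $V_R$. The theory is rational when $\Gamma_L$ has full rank. In that case $\Gamma_R$ also has full rank, and

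$$
D=\Gamma_L^*/\Gamma_L
$$

is the finite group of superselection sectors. It carries a nondegenerate product with values in $\mathbb Q/\mathbb Z$. There is an isometric identification of $D$ with $\Gamma_R^*/\Gamma_R$ under which [14]

$$
\Gamma=\{(x,y)\in\Gamma_L^*\oplus\Gamma_R^*:\ [x]=[y]\}.\tag{12}
$$

A subgroup $H\subset D$ is Lagrangian if $H=H^\perp$. This is the same as saying that its preimages $X_H\supset\Gamma_L$ and $Y_H\supset\Gamma_R$ are unimodular. Let $e(H)\in\{0,1,2\}$ be the number of these two lattices that are nonzero and even.

Consider first the lower bound. Let $U=X\oplus Y$ be as in eq. (10), and suppose that $G=U/(U\cap\Gamma)$ is generated by $r\ge1$ elements. The group $X/(X\cap\Gamma_L)$ embeds in $G$, so $\Gamma_L$ has full rank. Define

$$
X^\flat=(X\cap\Gamma_L^*)+\Gamma_L .\tag{13}
$$

Its dual is $(X+\Gamma_L)\cap\Gamma_L^*$, which equals $X^\flat$ because $\Gamma_L\subset\Gamma_L^*$. Hence $X^\flat=X_H$ for a Lagrangian subgroup $H$. Since $H\cong(X\cap\Gamma_L^*)/(X\cap\Gamma_L)$ embeds in $G$, we have $\ell(H)\le r$. In the same way $Y$ gives a lattice $Y^\flat=Y_{H'}$ with $\ell(H')\le r$.

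If $r\ge2$, then $e(H)\le r$ automatically. Suppose that $r=1$ and $e(H)=e(H')=2$. Then $X\cap\Gamma_L^*$ is an even sublattice of the odd lattice $X$, so it has even index. The same holds for $Y\cap\Gamma_R^*$ in $Y$. By eq. (12), $G$ maps onto

$$
X/(X\cap\Gamma_L^*)\ \oplus\ Y/(Y\cap\Gamma_R^*).
$$

A sum of two groups of even order is not cyclic, which is a contradiction. So in every case some Lagrangian subgroup has both $\ell\le r$ and $e\le r$.

For the upper bound, fix any Lagrangian $H$ and write $e=e(H)$. By eq. (12), the image of $X_H\oplus Y_H$ in $V/\Gamma$ is isomorphic to $H$, through $(x,y)\mapsto[x]-[y]$. Each of the two summands maps onto this image. However, $X_H$ and $Y_H$ need not have orthonormal bases. We repair this in two steps, and show that the two steps together raise the number of generators at most to $\max\{1,\ell(H),e\}$.

The first step makes both lattices odd. Suppose that $X_H$ is nonzero and even. Its rank is then divisible by 8, and over $\mathbb Z_2$ it is a sum of hyperbolic planes. So $X_H/2X_H$ is spanned by classes of vectors $u\notin2X_H$ with $u^2\equiv0\pmod 4$. Adding $2x$ with $x\cdot u$ odd, if necessary, we arrange that $u^2\equiv4\pmod 8$. Then

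$$
X_1=K+\mathbb Z\,u/2,\qquad K=\{x\in X_H:\ x\cdot u\ \text{even}\},
$$

is an odd unimodular lattice. It agrees with $X_H$ at every odd prime. If $X_H$ is not even, or is zero, we put $X_1=K=X_H$. We define $Y_1$, $K'$ and $u'$ from $Y_H$ in the same way.

The admissible vectors $u$ span $H/2H$, and so do the admissible vectors $u'$. We can therefore choose the $e$ vectors that are needed so that their images span a subspace of $H/2H$ of dimension $f=\min\{e,\ell_2(H)\}$.

Let $G_0\subset H$ be the image of $K\oplus K'$ in $V/\Gamma$, and let $G_1$ be the image of $X_1\oplus Y_1$. The group $G_1$ is generated by $G_0$ and by $e$ further elements, whose doubles are the images of $u$ and $u'$. These doubles lie in $G_0$ and vanish in $G_1/2G_1$. They span at least $f$ dimensions in $G_0/2G_0$, because they do so in $H/2H$. Hence

$$
\ell_2(G_1)\le\ell_2(G_0)-f+e\le\max\{\ell_2(H),e\},\qquad \ell_p(G_1)=\ell_p(H)\quad(p\text{ odd}).
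$$

The second step uses an approximation argument. Let $E$ be a unimodular lattice containing a vector $u_0$ of norm $\pm1$. Let $S$ be a finite set of primes containing 2. Suppose that we are given isometries $\gamma_p$ of $E\otimes\mathbb Q_p$ for $p\in S$ and $\gamma_\infty$ of $E\otimes\mathbb R$, all of determinant one. Then:

*(∗) There is a rational isometry $\gamma$, as close as we wish to all the given ones, such that $(\gamma E+E)/E$ has a cyclic $p$-part for every $p\notin S$.*

To see this, write each given isometry as a product of reflections. By inserting squares of reflections we may use the same number $m$ for all of them. We may also scale the $p$-adic reflection vectors to be integral. Now choose $u_1,\dots,u_m\in E$ in turn. The vector $u_i$ is required to be $p$-adically close to the $i$-th reflection vector for $p\in S$, and close in direction to the $i$-th real one. It is also required to satisfy $u_i\equiv u_0\pmod p$ for every $p\notin S$ that divides $u_1^2\cdots u_{i-1}^2$. The finitely many congruences can be solved by the Chinese remainder theorem, and every residue class contains vectors arbitrarily close to any direction.

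Put $\gamma=R_{u_1}\cdots R_{u_m}$. A prime $p\notin S$ divides at most one $u_i^2$, and all the other reflections preserve $E_p=E\otimes\mathbb Z_p$. Thus $\gamma E_p$ is either $E_p$ or $R_uE_p$ for a single vector $u$, and $R_uE_p\subset E_p+\mathbb Q_pu$. The $p$-part of $(\gamma E+E)/E$ is then a finite subgroup of $\mathbb Q_p/\mathbb Z_p$, and so is cyclic. This proves (∗).

If $n_L>0$, the odd positive lattice $X_1$ lies in the genus of $\mathbb Z^{n_L}$. So $X_1\otimes\mathbb Q$ contains a lattice $E\cong\mathbb Z^{n_L}$. Let $S$ contain the primes dividing $2|D|$ and the primes at which $E$ and $X_1$ differ. For $p\in S$ choose $\gamma_p$ carrying $E_p$ to $X_1\otimes\mathbb Z_p$. Composing with $R_{u_0}$ if necessary, we make its determinant one. The stabilizer of a $p$-adic lattice is open, so (∗) gives a lattice $X=\gamma E\cong\mathbb Z^{n_L}$ that agrees with $X_1$ at all $p\in S$. The group $X/(X\cap X_1)$ is then cyclic, of order prime to $2|D|$. This is a form of the neighbour theorem of [8, 9]. We construct $Y\cong\mathbb Z^{n_R}$ from $Y_1$ in the same way, adding to $S$ the primes at which $X$ differs from $X_1$.

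Now let $U=X\oplus Y$ and $G=U/(U\cap\Gamma)$. At primes dividing $2|D|$, the group $G$ agrees with $G_1$. At any other prime, $\Gamma$ agrees with $X_1\oplus Y_1$, and at most one of the two summands has been changed. There $G$ is cyclic. So $\ell(G)\le\max\{1,\ell(H),e(H)\}$, which meets the lower bound. We have proved the following.

*The theory $\Gamma$ is a dual of free Weyl fermions if and only if it is rational and $D$ has a Lagrangian subgroup. Unless $\Gamma$ is equivalent to $\Gamma_0$, the least number of gauge fields that produces it is*

$$
\boxed{\,r(\Gamma)=\min_{H=H^\perp}\ \max\{1,\ \ell(H),\ e(H)\}.\,}\tag{14}
$$

By eqs. (10) and (13), the criterion is equivalent to requiring that $\Gamma_L$ have full rank and that $\Gamma_L\otimes\mathbb Q$ have an orthonormal basis.

&nbsp;

The minimum in eq. (14) can be computed without listing subgroups. Assume that a Lagrangian subgroup exists. Its $p$-parts can be chosen independently. Let $\mu_p$ be the least value of $\ell(H)$ over Lagrangian subgroups $H$ of the $p$-part $D_p$.

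Put $d=\ell(D_p)$ and choose $d$ generators. They define a map $\mathbb Z_p^d\to D_p$ that is an isomorphism modulo $p$. Lift their matrix of products to a symmetric matrix $B$ over $\mathbb Q_p$. The lift is unique up to adding an integral symmetric matrix. The kernel of the map consists of the integral $z$ with $Bz$ integral, and it lies in $p\mathbb Z_p^d$. It follows that $B$ is invertible and that $B^{-1}\equiv0\pmod p$. Let $\operatorname{ind}B$ be the largest dimension of a subspace of $\mathbb Q_p^d$ on which $B$ vanishes.

The group $D_p/H$ is dual to $H$. Therefore $\ell(H)=d-i$, where $i$ is the dimension of the image of $H$ in $D_p/pD_p$. Lift $i$ elements of $H$ with independent images to part of a basis of $\mathbb Z_p^d$. The corresponding block of $B$ is integral and can be subtracted, so some lift has $\operatorname{ind}B\ge i$.

Conversely, an $i$-dimensional subspace on which $B$ vanishes meets $\mathbb Z_p^d$ in a direct summand. The image $I\subset D_p$ of this summand satisfies $I\subset I^\perp$ and has dimension $i$ modulo $pD_p$. For any Lagrangian $H$, the group $I+(H\cap I^\perp)$ is Lagrangian, by the computation that follows eq. (13), and it contains $I$. Hence

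$$
\mu_p=d-\max_B\operatorname{ind}B .\tag{15}
$$

For odd $p$ the preimage of $H$ is a unimodular $p$-adic lattice, so $B$ is equivalent to a diagonal form with unit entries. The index of such a form depends only on $d$ and on the square class of $\det B$. This class is the same for all lifts, since $B^{-1}\equiv0\pmod p$. For odd $p$ we thus have

$$
\mu_p=\begin{cases}(d+1)/2, & d\text{ odd},\\ d/2, & d\text{ even and }(-1)^{d/2}\det B\text{ a square in }\mathbb Q_p,\\ d/2+1,&\text{otherwise.}\end{cases}\tag{16}
$$

Eq. (14) says that $r(\Gamma)=\max\{1,\max_p\mu_p\}$, with one exception. If all $\mu_p\le1$ and every cyclic Lagrangian subgroup has $e(H)=2$, then $r(\Gamma)=2$. For every $p$, including $p=2$, a $p$-adic quadratic form in five variables represents zero. So $(d-4)/2\le\operatorname{ind}B\le d/2$, and

$$
\tfrac12\,\ell(D)\ \le\ r(\Gamma)\ \le\ \tfrac12\,\ell(D)+2 .\tag{17}
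$$

Both ends are attained. The product of $2m$ level one SU(2) Wess–Zumino–Witten models has $D=(\mathbb Z/2)^{2m}$. Its Lagrangian subgroups are the self-dual binary codes, and $r=m$. The non-chiral level one $E_8$ model has $D=0$ and $e=2$, so $r=2$.

The level one SU($N$) model has $D=\mathbb Z/N$. It is a dual of $N-1$ Dirac fermions exactly when $N=m^2$. The only Lagrangian subgroup is then generated by a weight of norm $m-1$. So one gauge field suffices for even $m$, while two are needed for odd $m\ge3$.

Two copies of the Thirring model (11), with $t=p$ an odd prime, have $D=(\mathbb Z/p^2)^2$ and $B=p^{-2}\mathbf 1$. The obvious construction uses one gauge field for each copy. By eq. (16) this is optimal for $p\equiv3\pmod 4$, but a single gauge field is enough for $p\equiv1\pmod 4$.

&nbsp;

We next consider purely chiral fermions, $n_R=0$. Here every nontrivial phase symmetry is anomalous. We have $D=0$ and $e\le1$, so every chiral lattice theory is reached by gauging one anomalous U(1). This is the field theory form of the neighbour theorem [8, 9]. For example, eight Weyl fermions of unit charge, with a multiplier of level 2, give the chiral $E_8$ theory. Thompson's construction of the Leech lattice (see [9]) uses level 94 and charges congruent to $1,3,\dots,47$.

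When both chiralities are present, eq. (17) shows that no fixed number of gauge fields suffices for all $n_L$ and $n_R$. One gauge field nevertheless comes arbitrarily close to every lattice theory. Indefinite unimodular lattices are classified by their signature and parity. So, up to equivalence, every odd one is $\gamma_\infty\Gamma_0$ and every even one is $\gamma_\infty\Gamma_1$, with $\gamma_\infty\in SO(V)$. Here $\Gamma_1$ is generated by the vectors of even norm in $\Gamma_0$ together with $(\tfrac12,\dots,\tfrac12)$. Apply (∗) with $E=\Gamma_0$, $S=\{2\}$ and $\gamma_2=1$. For $\Gamma=\gamma\Gamma_0$ or $\gamma\Gamma_1$, the group $\Gamma_0/(\Gamma_0\cap\Gamma)$ is cyclic at every prime. The duals with one gauge field are therefore dense in the moduli space, as the equidistribution of Hecke points [15] would suggest.

&nbsp;

## Discussion

We have evaluated the duality transformation of free Weyl fermions at every genus, for arbitrary anomalous charges. Different charges give different duals, which confirms the suggestion made in [3]. The existence criterion is the abelian form of the relation between orbifolds and Witt equivalence studied in [10], and the purely chiral case rests on ideas from [8, 9]. What we add is the exact count (14) for all $n_L$ and $n_R$, its evaluation (15)–(17), and a single local transformation that attains it.

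Iterating the transformation gives nothing further. The argument leading to eq. (10) applies to any starting lattice. Moreover, the number of generators of $\Gamma/(\Gamma\cap\Gamma')$ is subadditive along a chain of lattices. So a chain of dualities reaches no new lattice theory, and it uses at least $r(\Gamma)$ gauge fields in total.

The proof also bounds the levels of the multipliers. Since $H$ embeds in $G$, every duality has $\prod_jm_j\ge|H|=|D|^{1/2}$. When $n_L,n_R\le7$, all the positive unimodular lattices involved have orthonormal bases and the two repair steps are unnecessary. This bound and eq. (14) are then attained together.

Our lower bound concerns compact connected abelian gauge groups with compact multipliers. Non-compact gauge groups can also reach irrational theories [5]. We have not treated non-abelian or non-invertible gaugings, and it would be interesting to know whether eq. (14) has an analogue for them.

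&nbsp;

¹ We take $\alpha_i$ and $-\beta_i$ to be the periods along the $i$-th pair of canonical cycles. The form $\omega(a,a')=\int a'\wedge a$ is contracted with the product of $V$, so that $\omega((x,y),(\alpha,\beta))=x\cdot\beta-y\cdot\alpha$. Also $\xi\Omega\xi=\sum_{ij}(\Omega_{ij}\,\xi_{iL}\xi_{jL}-\bar\Omega_{ij}\,\xi_{iR}\xi_{jR})$. Factors of $2\pi$ are absorbed into the gauge fields.

² The volume of the gauge group is divided out, and constants independent of $a$ and of the metric are dropped. The multipliers remove all magnetic flux, so the $A^j$ can be treated as one-forms.

³ We use the following standard facts [16]. Positive odd unimodular lattices of a given rank form one genus, and they span isometric rational spaces. Even ones have rank divisible by 8. In rank at most 7 the only positive unimodular lattice is $\mathbb Z^n$. Every isometry of a nondegenerate quadratic space is a product of reflections. We write $\mathbb Z_p$ and $\mathbb Q_p$ for the $p$-adic integers and numbers.

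## References

[1] S. Coleman, Phys. Rev. D11 (1975) 2088; S. Mandelstam, Phys. Rev. D11 (1975) 3026.

[2] C. P. Burgess and F. Quevedo, Nucl. Phys. B421 (1994) 373.

[3] M. R. Garousi, *Chiral bosonization as a duality*, hep-th/9508179.

[4] M. Roček and E. Verlinde, Nucl. Phys. B373 (1992) 630.

[5] R. Argurio, A. Collinucci, G. Galati, O. Hulik and E. Paznokas, arXiv:2409.11822; Y. Choi, H. T. Lam and B. C. Rayhaun, arXiv:2610.40818.

[6] G. Arias-Tamargo, P. Boyle Smith, R. Mouland and M. L. Velásquez Cotini Hutt, arXiv:2605.13952.

[7] P. Wei and Y. Zheng, arXiv:2605.19363.

[8] M. Kneser, Arch. Math. 8 (1957) 241; J. S. Hsia and M. Jöchner, Invent. Math. 129 (1997) 471.

[9] G. Chenevier, *Unimodular hunting*, arXiv:2410.18788.

[10] S. Möller and B. C. Rayhaun, arXiv:2410.18166.

[11] K. S. Narain, Phys. Lett. B169 (1986) 41; K. S. Narain, M. H. Sarmadi and C. Vafa, Nucl. Phys. B288 (1987) 551; K. Ando, K. Kawabata and T. Nishioka, arXiv:2503.21524.

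[12] E. Witten, J. Geom. Phys. 22 (1997) 103.

[13] L. Alvarez-Gaumé, G. Moore and C. Vafa, Commun. Math. Phys. 106 (1986) 1; L. Alvarez-Gaumé, J.-B. Bost, G. Moore, P. Nelson and C. Vafa, Commun. Math. Phys. 112 (1987) 503; E. Verlinde and H. Verlinde, Nucl. Phys. B288 (1987) 357.

[14] V. V. Nikulin, Math. USSR Izv. 14 (1980) 103.

[15] L. Clozel, H. Oh and E. Ullmo, Invent. Math. 144 (2001) 327.

[16] O. T. O'Meara, *Introduction to Quadratic Forms* (Springer, 1963); J.-P. Serre, *A Course in Arithmetic* (Springer, 1973); J. H. Conway and N. J. A. Sloane, *Sphere Packings, Lattices and Groups* (Springer, 1999).
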